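\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\title{Soliton resolution in the energy space for the modified Camassa--Holm equation with linear dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
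We prove soliton resolution for the modified Camassa--Holm equation with linear dispersion on zero background, for arbitrary data in $H^1(\R)$ and beyond wave breaking. Every such datum has a global entropy solution. Outside a set of times of density zero, every entropy solution separates into clusters of solitons and breathers with a fixed limiting spectrum, and a remainder that vanishes in $W^{1,4}(\R)$. Away from the linear radiation cone the resolution holds for all large times and in $H^1\cap W^{1,4}$. No smallness, weight or spectral genericity is assumed. The main difficulty is that shocks destroy isospectrality, while the energy does not control high frequencies in the spectral problem. The key ingredients are a Lax pair whose curvature is the entropy dissipation, an exact high-frequency coercivity identity, and a rigidity theorem for recurrent solutions.
\end{abstract}

\section{Introduction}\label{sec:intro}
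The soliton resolution conjecture predicts that a finite-energy solution of a nonlinear dispersive equation separates, for large time, into coherent structures and radiation. Orbital stability is a local part of this picture, since it concerns solutions that start near one coherent structure. For integrable equations, resolution is traditionally obtained by inverse scattering, at the price of smooth, rapidly decaying and spectrally generic data. When waves can break there is a further obstruction: the solution leaves the class in which the scattering transform is defined, and its continuation dissipates the conserved quantities.

We study both issues for the modified Camassa--Holm (mCH) equation
\begin{equation}\label{eq:mch}
m_t+\bigl((u^2-u_x^2)m\bigr)_x+\gamma u_x=0,\qquad m=u-u_{xx},\qquad\gamma>0 .
\end{equation}
Data in $H^s(\R)$, $s>5/2$, generate local strong solutions \cite{FGLQ,GLOQ}, which conserve
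\[
E(u)=\frac12\int_\R(u^2+u_x^2)\,dx
\]
and may break in finite time \cite{CLQZ}. The equation has smooth solitary waves $\pm\phi_c$ for $\gamma<c<2\gamma$, a limiting wave at $c=2\gamma$, breathers and multi-solitons \cite{Mat}. Its linear group velocities fill the interval $[-\gamma/8,\gamma]$.

Li and Liu \cite{LL} initiated the stability theory of $\phi_c$ in $H^1\cap W^{1,4}$. Deng, Li and Liu \cite{DLL} recently completed it for all $\gamma<c<2\gamma$, on the lifespan of the strong solution. Multi-solitons have been shown to be stable in higher Sobolev spaces; see \cite{LTT} and its references. The closest result on large solutions is due to Yang and Fan \cite{YF}. They obtained soliton resolution, with rates, for data in a weighted $H^4$ space with finitely many simple eigenvalues and no spectral singularities. These works leave open what becomes of a general finite-energy solution, and of any solution after it breaks. We answer this question for the entropy continuation, which is the one selected by vanishing viscosity. For $\gamma=0$ and slopes of bounded variation, entropy solutions were constructed by Zhang \cite{Zh}.

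The proof has three main steps.

\emph{Step 1}. We put the Lax pair in a gauge that involves only $u$ and $u_x$. For an entropy solution its curvature is an entropy dissipation measure. The total dissipation is finite, so the reciprocal transmission coefficient $a(t,k)$ has a limit $a_\infty(k)$ as $t\to\infty$.

\emph{Step 2}. For real $\kappa>1$ the spectral problem reduces to a scalar equation for a function $s$, and $\log a(\kappa)=\frac\kappa2\int(\cosh s-1)\,dx$. An exact identity for the \emph{bounded} density $1-\sech s$ controls this integral. It gives asymptotic compactness of $u_x$, and it excludes energy hidden at $k=\infty$.

\emph{Step 3}. We show that the part of $a_\infty$ located at $k$ travels with the speed
\[
v(k)=\gamma\,\frac{1-|k|^2}{|1-k^2|^2},\qquad k\in\HH:=\{\re k>0\}.
\]
Hence every limit profile is spectrally supported on one level curve of $v$. A virial argument removes the ends of this curve for recurrent profiles, and what remains is a multi-soliton.

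A \emph{cluster of speed $c$} is an exact multi-soliton whose eigenvalues all lie on the curve $v=c$ (Definition~\ref{def:cluster}). One real eigenvalue gives $\pm\phi_c$ with $\gamma<c\le2\gamma$, and one conjugate pair gives a breather. The \emph{centre} of a cluster is the smallest median of its energy density. A finite family of clusters $S_j$ with speeds $c_j$ is \emph{$\varepsilon$-separated at time $t$} if their centres at that time satisfy $|x_j/t-c_j|\le\varepsilon$ and $|x_i-x_j|\ge1/\varepsilon$ for $i\ne j$. Spectra are always counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $\gamma>0$. Every $u_0\in H^1(\R)$ has a global entropy solution, which can be chosen to extend the strong solution if $u_0\in H^s$, $s>5/2$. For every entropy solution $u$ there are a multiset $\Z$ that is locally finite in $\HH$, a set of times $\mathcal T$ of density one, and a countable set $\mathcal C\subset[-\gamma/8,\gamma]$ with the following properties.
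\begin{enumerate}
\item[(i)] Let $\varepsilon>0$ and let $\Z'\subset\Z$ be finite. For all large $t\in\mathcal T$ there is an $\varepsilon$-separated family of clusters with $\Z'\subset\biguplus_j\spec S_j\subset\Z$ such that $r=u(t)-\sum_jS_j(t)$ satisfies
\[
\norm r_{W^{1,4}(\R)}+\Bigl|E(u(t))-\sum_jE(S_j)-E(r)\Bigr|\le\varepsilon .
\]
\item[(ii)] Let $c_-<-\gamma/8$ and $c_+>\gamma$ lie outside $v(\Z)$. Then $\Z_*=\{\zeta\in\Z:v(\zeta)\notin[c_-,c_+]\}$ is finite. For every $\varepsilon>0$ and \emph{all} large $t$ there is an $\varepsilon$-separated family of clusters with $\biguplus_j\spec S_j=\Z_*$ and
\[
\Bigl\lVert u(t)-\sum_jS_j(t)\Bigr\rVert_{(H^1\cap W^{1,4})(\R\setminus[c_-t,c_+t])}\le\varepsilon .
\]
\item[(iii)] If $t_n\to\infty$ and $x_n/t_n\to c\notin\mathcal C$, then every locally uniform limit of $u(t_n+\cdot,x_n+\cdot)$ is zero or a cluster of speed $c$.
\end{enumerate}
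\end{theorem}

Here $\Z$ is the zero set of $a_\infty$. For a global strong solution it is the discrete spectrum of $u_0$. The norming constants of the clusters may depend on $t$. If the points of $\Z$ are simple and only conjugate points share a speed, then each cluster is one solitary wave or one breather.

The theorem gives no rate and no asymptotic formula for the radiation, and it does not assert uniqueness of entropy solutions. We do not know whether the exceptional times in (i) can occur. The proof shows that they are absent if the boundary measure of $a_\infty$ has no atoms and $\liminf_{\kappa\to\infty}\kappa^{-3}\log a_\infty(\kappa)=0$. Atoms are the analogue of the infinite-order rogue waves of \cite{BLM}.

Several ideas come from earlier work. The compactness--rigidity scheme goes back to Martel and Merle \cite{MM}, and reflectionless limit points appear in Remling's theorem \cite{Rem}. The use of $\log a$ at low regularity follows Koch and Tataru \cite{KT}. Its combination with Blaschke factorization and profile decomposition follows Killip and Vi\c san \cite{KV}. The arclength variable is the reciprocal transformation of \cite{Mat}. For soliton resolution for the Benjamin--Ono equation, by different methods, see \cite{GGM,PT}.

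Section~\ref{sec:entropy} constructs entropy solutions and defines clusters. Section~\ref{sec:spectral} develops the spectral theory. Sections~\ref{sec:coercive} and~\ref{sec:rigid} contain the main new arguments, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Entropy solutions and multi-solitons}\label{sec:entropy}
By scaling $u$ and $t$ we take $\gamma=2$ from now on. Set
\begin{gather*}
p=\tfrac12e^{-|x|},\quad w=u_x,\quad q=u^2-w^2,\quad e=\tfrac12(u^2+w^2),\quad\bar e=p*e,\quad\hat e=e+\bar e,\\
F=u^2w-\tfrac13w^3,\qquad G=u^3+uw^2+2u,\\
V=p*F-p_x*G,\qquad Y=p*G-p_x*F,\qquad R=uq+2u-Y .
\end{gather*}
Then \eqref{eq:mch} is equivalent to
\begin{equation}\label{eq:hj}
u_t=V-F=-Y_x ,
\end{equation}
and smooth solutions satisfy $w_t+qw_x=R$. For a function $\beta(w)$, let $\beta^\sharp$ be a primitive of $w^2\beta'$.

\begin{definition}
An \emph{entropy solution} is a function $u\in C([0,\infty)\times\R)\cap L^\infty(0,\infty;H^1)$, with $w$ bounded on $\{t\ge t_0\}$ for each $t_0>0$, which solves \eqref{eq:hj} and for which the distributions $\dd_\beta$ defined on $\{t>0\}$ by
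\begin{equation}\label{eq:ent}
\partial_t\beta(w)+\partial_x(u^2\beta-\beta^\sharp)=2uw\beta+R\beta'-\dd_\beta
\end{equation}
are nonnegative for all convex $\beta\in C^2$. A solution on $\R^2$ that is bounded in $H^1\cap W^{1,\infty}$ and has $\dd_\beta=0$ for all $\beta$ is called \emph{eternal}.
\end{definition}

Put $\dd=\dd_{w^2/2}$. Then $|\dd_\beta|\le\sup|\beta''|\,\dd$ and
\begin{equation}\label{eq:energy}
e_t+\partial_xj_E=-\dd,\qquad j_E=uY-u^2-\tfrac14q^2 .
\end{equation}
Thus $D(t):=\dd([t,\infty)\times\R)$ is finite and tends to zero. Eternal solutions conserve $E$ and belong to $C(\R;H^1)$. A time is \emph{regular} if it is a Lebesgue point of $t\mapsto u(t)\in H^1$.

If $\tau(t,x)$ is Lipschitz and $\beta=\beta(w,\tau)$ is smooth, approximation by sums of products gives
\begin{equation}\label{eq:chain}
\partial_t\beta+\partial_x(u^2\beta-\beta^\sharp)=2uw\beta+R\beta_w+\beta_\tau\tau_t+(u^2\beta_\tau-\beta^\sharp_\tau)\tau_x+O(\dd).
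\end{equation}

\begin{proposition}\label{prop:exist}
Every $u_0\in H^1$ has an entropy solution with $E(u(t))\le E(u_0)$. If $u_0\in H^s$, $s>5/2$, the solution constructed below agrees with the strong solution on the lifespan of the latter.
\end{proposition}
\begin{proof}
Mollify $u_0$ and solve $u_t+F=V+\epsilon u_{xx}$. We have $\frac d{dt}E=-\epsilon\int(w^2+w_x^2)$ and
\[
(\partial_t+q\partial_x-\epsilon\partial_x^2)(u+w)=-\tfrac23w^3+V+R,\qquad |V|+|R|\le C(1+\norm w_\infty^2),
\]
where $C$ depends only on $E(u_0)$. By the maximum principle, $z=\norm{u+w}_\infty$ satisfies $z'\le C-\frac12z^3$. Hence the viscous solutions are global, and $\norm{w(t)}_\infty\le C(1+t^{-1/2})$ uniformly in $\epsilon$. Since $\norm F_1+\norm V_\infty\le C(1+t^{-1/2})$, a subsequence of the $u$'s converges locally uniformly on $[0,\infty)\times\R$.

By Murat's lemma, the left side of \eqref{eq:ent} is precompact in $H^{-1}_{\rm loc}$ for each $\beta$. Apply the div--curl lemma to $(w,F)$ and $(\beta,u^2\beta-\beta^\sharp)$. The terms containing $u^2$ cancel, and we obtain Tartar's commutation relation for the flux $w^3/3$. This flux is affine on no interval, so the Young measures are Dirac masses \cite{Tar}. Thus $w$ converges almost everywhere along a subsequence, and \eqref{eq:hj} and the entropy inequalities follow.

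If $u_0\in H^s$, then $w$ is bounded down to $t=0$. Let $\tilde u$ be the strong solution, and use \eqref{eq:chain} with $\tau=\tilde u_x$ and $\beta=\frac12(w-\tau)^2$. The last term is then exactly $-\dd$, and the remaining terms are quadratic in $u-\tilde u$. Together with \eqref{eq:hj} this gives $\frac d{dt}\norm{u-\tilde u}_{H^1}^2\le C\norm{u-\tilde u}_{H^1}^2$ on compact subintervals of the lifespan. Hence $u=\tilde u$.
\end{proof}

Write $k=\eta+i\xi$ and $\Omega(k)=2k/(1-k^2)$, so that $v(k)=\re\Omega(k)/\eta$. On the imaginary axis, $v(i\xi)=\Omega'(i\xi)$ has range $[-\frac14,2]$. Every level set of $v$ is bounded and meets this axis in finitely many points.

Let $\Lambda\subset\HH\setminus[1,\infty)$ be a bounded multiset, invariant under conjugation, with $\sum_\Lambda\re\zeta<\infty$. Put $B(k)=\prod_\Lambda(k-\zeta)/(k+\bar\zeta)$. Let $b$ be holomorphic and nonzero near $\Lambda$, with $b(\bar k)=\overline{b(k)}$. For $(t,y)\in\R^2$, the reflectionless Riemann--Hilbert problem asks for a bounded holomorphic $2\times2$ matrix $N(k)$ on $\HH$ such that
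\begin{equation}\label{eq:rh}
\begin{gathered}
N\text{ is unitary a.e.\ on }i\R,\qquad\det N=B,\qquad N(1)\text{ is upper triangular with positive diagonal},\\
B^{-1}N\,(1,-be^{ky-\Omega t})^T\text{ is holomorphic at }\Lambda .
\end{gathered}
\end{equation}
There is at most one solution. Indeed, for two solutions, $N'N^{-1}$ and its inverse are bounded and holomorphic with unitary boundary values. So $N'N^{-1}$ is a constant unitary matrix, and it equals the identity at $k=1$.

\begin{definition}\label{def:cluster}
An eternal solution $S$ is a \emph{multi-soliton} with $\spec S=\Lambda$ if, for some $b$, problem \eqref{eq:rh} is solvable for all $(t,y)$ and $S$ is given parametrically by
\begin{equation}\label{eq:param}
x=y+\log\frac{N_{22}(1)}{N_{11}(1)},\qquad S-S_x=\frac{N_{12}(1)}{N_{22}(1)},
\end{equation}
with $x$ nondecreasing in $y$. It is a \emph{cluster of speed $c$} if $\Lambda\neq\emptyset$ and $v=c$ on $\Lambda$.
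\end{definition}

For finite $\Lambda$, the matrix $N$ is rational, and these are the reflectionless solutions of \cite{Mat,YF}, with multiple poles allowed. For example, let $\Lambda=\{\zeta\}\subset(0,1)$, $c=2/(1-\zeta^2)$, $B_1=B(1)$ and $z=be^{\zeta(y-ct)}$. Then
\[
x=y+\log\frac{B_1(1+z^2)}{z^2+B_1^2},\qquad S-S_x=\frac{2\zeta c\,z}{1+z^2},\qquad\min x_y=1-2\zeta^2 .
\]
This is $\pm\phi_c$, and monotonicity of $x$ means exactly $c\le2\gamma$. A cluster can have infinite spectrum only if its speed lies in $[-\frac14,2]$.

\section{Spectral analysis in the energy space}\label{sec:spectral}
Constants $C$ may depend on a bound for the potential in $H^1\cap W^{1,\infty}$. For complex $k$ they are uniform on bounded subsets of $\HH$, up to the imaginary axis. In estimates involving time, a neighborhood of $k=1$ is also removed. Dependence on an individual $k$, or on the real parameter $\kappa$, is shown by a subscript.

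\subsection{The Lax pair and its Jost solutions}
Let $\sigma_1,\sigma_3$ be the Pauli matrices and
\[
K=\begin{pmatrix}0&k+1\\k-1&0\end{pmatrix},\qquad K^2=k^2-1,\qquad K\sigma_3=-\sigma_3K .
\]
The following is a gauge transform of the Lax pair in \cite{GLOQ}:
\begin{equation}\label{eq:lax}
A=-\frac k2e^{wK}\sigma_3+\frac u2K,\qquad
T=\frac k2\Bigl(q+\frac{2(1-wK)}{1-k^2}\Bigr)e^{wK}\sigma_3+\Bigl(\frac{k^2u}{k^2-1}-\frac Y2\Bigr)K .
\end{equation}
For the matrix entropy $\beta=e^{wK}$, the first term of $T$ is $\frac k2(u^2\beta-\beta^\sharp)\sigma_3$. Multiplying out gives
\[
[A,T]=\frac k2(2uw+RK)\beta\sigma_3+\frac{k^2w}{k^2-1}K .
\]
Therefore \eqref{eq:hj} and \eqref{eq:ent} yield
\begin{equation}\label{eq:curv}
A_t-T_x+[A,T]=\tfrac k2\,\dd_\beta\,\sigma_3 .
\end{equation}
Both matrices are holomorphic in $k\neq\pm1$, $A$ is entire, and both are skew-Hermitian when $\eta=0$. Expanding in $u$ and $w$, we obtain
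\begin{equation}\label{eq:herm}
A+A^*=\eta\begin{pmatrix}-1+O(e)&O(\sqrt e)\\O(\sqrt e)&1+O(e)\end{pmatrix},\qquad
T+T^*=\eta\begin{pmatrix}v+O(e)&O(\sqrt{\hat e})\\O(\sqrt{\hat e})&-v+O(e)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:jost}
Let $u\in H^1\cap W^{1,\infty}$ and $k\in\HH$. The equations $n_\pm'=(A\pm k/2)n_\pm$ have unique solutions with $n_+(+\infty)=(1,0)^T$ and $n_-(-\infty)=(0,1)^T$. They are holomorphic in $k$, and $|n_\pm|\le e^{C\eta}$. The function $a=a[u]=\det(n_+,n_-)$ satisfies
\[
n_+(-\infty)=(a,0)^T,\qquad a(\bar k)=\overline{a(k)},\qquad a(1)=1,\qquad a'(1)=E(u).
\]
With $n_+=(n_1,n_2)^T$, $\varphi=\log|n_+|^2$ and $\theta=|n_2|^2/|n_+|^2$, we have $|n_2|\le Ce^{-\eta|\cdot|}*\sqrt e$ and
\begin{gather}
\varphi_x=\eta\bigl(2\theta+O(\sqrt{e\theta}+e)\bigr)\ge\eta(\theta-Ce),\label{eq:phix}\\
\log|a|^2-C\eta\le\varphi(x)\le C\eta\int_x^\infty e,\qquad\int\theta\le C+\frac2\eta\bigl|\log|a|\bigr| .\label{eq:phibd}
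\end{gather}
\end{lemma}
\begin{proof}
Write $A_{11}=-k/2+d$. Then $d=O(e)$ and $A_{12},A_{21}=O(\sqrt e)$. The system
\[
n_1=1-\int_x^\infty(dn_1+A_{12}n_2),\qquad n_2=-\int_x^\infty e^{k(x-x')}(A_{21}n_1-dn_2)\,dx'
\]
is a contraction in $L^\infty\times(L^2\cap L^\infty)$ on a far right half-line. Its solution extends to $\R$ and depends holomorphically on $k$ and on the coefficients. By \eqref{eq:herm}, every nonzero solution of $n'=(A+k/2)n$ satisfies \eqref{eq:phix}. This gives the upper bounds for $\varphi$ and $n_2$, and $n_-$ is treated in the same way. The limit at $-\infty$ follows from the constancy of the determinant. The lower bound follows from $|a|\le|n_+||n_-|$, and the bound for $\int\theta$ from integrating \eqref{eq:phix}.

At $k=1$ we have $n_+=(1,0)^T$, $n_-=(u,1)^T$ and $A_{12}=u+w$. To first order in $k-1$, $d=-\frac12(k-1)w^2$ and $n_2=-\frac12(k-1)u$. The equation for $n_1$ then gives $a'(1)=E$.
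\end{proof}

\subsection{Real spectral parameter and factorization}
Let $k=\kappa>1$ and $\mu=\sqrt{\kappa^2-1}$. The functions $l_\pm=n_1\pm\frac{\kappa+1}\mu n_2$ solve
\[
l_\pm'=\tfrac12(\kappa\pm\mu u)l_\pm-\tfrac\kappa2e^{\pm\mu w}l_\mp,\qquad l_\pm(+\infty)=1 .
\]
This system is cooperative in the direction of decreasing $x$, so $l_\pm>0$. Define
\[
\tau=\log(l_+/l_-),\qquad s=\tau-\mu w,\qquad\Phi=-\kappa^{-1}\log(l_+l_-),\qquad\rho=\cosh s-1 .
\]
Then
\begin{equation}\label{eq:real}
\tau_x=\kappa\sinh s+\mu u,\qquad\Phi_x=\rho,\qquad M_\kappa:=\int\rho\,dx=\frac2\kappa\log a(\kappa).
\end{equation}
In particular $l_+l_-\ge1$ and $a(\kappa)\ge1$. Lemma~\ref{lem:jost} gives $\tau^2\le C_\kappa\bar e$, $\rho\le C_\kappa\hat e$ and $\norm\tau_{H^1}\le C_\kappa$.

\begin{lemma}\label{lem:growth}
There is an absolute constant $C_0$ such that $\log|a(k)|\le C_0\log a(\kappa)$ for $\kappa\ge4$ and $k\in\HH$ with $|k|\le\kappa/4$.
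\end{lemma}
\begin{proof}
Take $\tau$ and $s$ at the parameter $\kappa$, and $K=K(k)$. The function $e^{-\tau K/2\mu}e^{-kx/2}n_+$ solves the system with matrix
\[
-\frac k2e^{-sK/\mu}\sigma_3-\frac{\kappa}{2\mu}\sinh s\;K .
\]
For $|k|\le\kappa/2$ we have $\norm K\le\mu$. So this matrix differs from $-\frac k2\sigma_3$ by $O(\kappa\rho)$ on the diagonal and by $O(\kappa|\sinh s|)$ off it. It is skew-Hermitian for $\eta=0$. By Cauchy's estimates, for $|k|\le\kappa/4$ its Hermitian part has norm at most
\[
\tfrac\eta2\bigl(\sqrt{1+C\sinh^2s}+C\rho\bigr)\le\tfrac\eta2(1+C\rho),
\]
with absolute constants. Integration over $\R$ gives $\log|a(k)|\le C\eta M_\kappa$.
\end{proof}

We use the Riesz--Herglotz representation in the following form; see \cite[Chs.~I--II]{Gar}. Let $\alpha\not\equiv0$ be holomorphic in $\HH$, with $\log|\alpha|\le C\eta$ on each bounded set. Its zeros in a bounded set satisfy $\sum\re\zeta<\infty$. The measures $-\log|\alpha(\eta+i\xi)|\,d\xi$ have locally bounded mass and converge vaguely, as $\eta\to0$, to a \emph{boundary measure} $\varpi_\alpha\ge0$. Let $B$ be the Blaschke product of the zeros in $|k|<L$, and let $\mathcal P$ be the Poisson integral of $\varpi_\alpha|_{(-L,L)}$. Then $\log|\alpha/B|+\mathcal P$ extends to a harmonic function on $|k|<L$ that is odd in $\eta$.

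Let $\mathcal A$ be the set of locally uniform limits of $a[f_n]$, with $f_n$ bounded in $H^1\cap W^{1,\infty}$. Call $\alpha\in\mathcal A$ \emph{subcubic} if $\liminf_{\kappa\to\infty}\kappa^{-3}\log\alpha(\kappa)=0$.

\begin{lemma}\label{lem:factor}
A subcubic $\alpha\in\mathcal A$ whose zeros and boundary measure lie in a bounded set is determined by them. If moreover $\varpi_\alpha=0$, then $\alpha=Be^{\lambda k}$ with $\lambda=-\log B(1)$.
\end{lemma}
\begin{proof}
The function $h=\log|\alpha/B|+\mathcal P$ is harmonic in $\mathbb C$, odd in $\eta$ and even in $\xi$. So $h=\sum_{j\text{ odd}}h_j\re k^j$. By Lemma~\ref{lem:growth}, its positive part is $o(L^3)$ on a sequence of semicircles $|k|=L\to\infty$, $\eta>0$. Since $|\cos j\vartheta|\le j\cos\vartheta$ for odd $j$ and $|\vartheta|\le\pi/2$,
\[
\frac\pi2|h_j|L^j\le j\Bigl(2\int_{-\pi/2}^{\pi/2}h_+(Le^{i\vartheta})\cos\vartheta\,d\vartheta-\frac\pi2h_1L\Bigr)=o(L^3).
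\]
Thus $h=h_1\eta$, and $\alpha(1)=1$ fixes $h_1$ and the phase.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f_n$ be bounded in $H^1\cap W^{1,\infty}$, with $f_n\to f$ in $H^1_{\rm loc}$ and $a[f_n]\to\alpha$. Along a subsequence, $n_\pm[f_n]\to\alpha_\pm n_\pm[f]$ locally uniformly, where $\alpha_\pm$ are holomorphic and
\[
|\alpha_\pm|\le e^{C\eta},\qquad\alpha=\alpha_+\,a[f]\,\alpha_- .
\]
In particular $\varpi_{a[f]}\le\varpi_\alpha$. Moreover $a[f](\kappa)\le\alpha(\kappa)$ for $\kappa>1$.
\end{lemma}
\begin{proof}
A subsequential limit of $n_+[f_n]$ is a bounded solution of the limiting equation. Its determinant with $n_+[f]$ is a bounded multiple of $e^{kx}$, hence zero. The same argument applies to $n_-$, and the bounds follow by letting $x\to\pm\infty$. The densities $\rho[f_n]$ converge to $\rho[f]$ in $L^1_{\rm loc}$, so \eqref{eq:real} gives the last assertion.
\end{proof}

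\subsection{Evolution through shocks}
Let $A^\epsilon,T^\epsilon$ be the mollifications in $t$ of $A,T$. The construction in Lemma~\ref{lem:jost} applies to $A^\epsilon$. It gives a Jost solution $n^\epsilon$ that is smooth in $t$ and converges to $n_+$ at regular times.

\begin{lemma}\label{lem:time}
Let $u$ be an entropy solution and $k\in\HH\setminus\{1\}$. Then $z^\epsilon=\partial_tn^\epsilon-(T^\epsilon-\Omega/2)n^\epsilon$ satisfies
\begin{equation}\label{eq:error}
\limsup_{\epsilon\to0}\int_{t_1}^{t_2}\bigl(\norm{z^\epsilon}_\infty+\norm{z_2^\epsilon}_2\bigr)dt\le C_kD(t_1),\qquad1\le t_1<t_2 .
\end{equation}
Consequently $a[u(t)]\to a_\infty\in\mathcal A$ along regular times. For an eternal solution, $a$ is constant in time and $\partial_tn_\pm=(T\mp\Omega/2)n_\pm$.
\end{lemma}
\begin{proof}
By \eqref{eq:curv}, $z^\epsilon_x=(A^\epsilon+k/2)z^\epsilon+\mathcal R^\epsilon n^\epsilon$, where
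\[
\mathcal R^\epsilon=\tfrac k2\dd_\beta^\epsilon\sigma_3+[A^\epsilon,T^\epsilon]-[A,T]^\epsilon .
\]
The difference of commutators is bilinear in $A+\frac k2\sigma_3$ and $T-\frac\Omega2\sigma_3$, which belong to $L^\infty_tL^2_x$. It therefore tends to zero in $L^1((t_1,t_2)\times\R)$.

The function $T^\epsilon-\frac\Omega2\sigma_3$ lies in $L^2_x$, and its $x$-derivative is the sum of an $L^2$ function and a finite measure. So it vanishes at $\pm\infty$. Hence $z^\epsilon(+\infty)=0$, and $z_1^\epsilon(-\infty)$ is the time derivative of the coefficient $a$ of $A^\epsilon$. The backward propagator of $A^\epsilon+k/2$ is bounded by \eqref{eq:phix}, so $\norm{z^\epsilon}_\infty\le C_k\norm{\mathcal R^\epsilon}_1$. The equation for $z_2^\epsilon$ then bounds its $L^2$ norm by the same quantity. This proves \eqref{eq:error}. The remaining claims follow, using Montel's theorem and the same argument for $n_-$.
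\end{proof}

Let $\Z$ be the zero set of $a_\infty$ and put $\varpi_\infty=\varpi_{a_\infty}$. Below we differentiate functions of $n_+$ in time. This is always done for $n^\epsilon$, after which $\epsilon\to0$. We write $\simeq$ for equality up to terms coming from $z^\epsilon$ and $\dd$. For eternal solutions it is equality.

If $k\notin\Z$, then $|n_+|$ is bounded below for large $t$. By \eqref{eq:herm},
\begin{equation}\label{eq:phit}
\varphi_t+v(k)\varphi_x\simeq\eta\,O\bigl(\sqrt{\hat e\theta}+\hat e\bigr).
\end{equation}
For $k=\kappa>1$, the time equation reads
\[
\partial_tl_\pm\simeq\Bigl(\frac\kappa{\mu^2}\pm\frac{\kappa^2u}\mu\mp\frac{\mu Y}2\Bigr)l_\pm+\frac\kappa2\Bigl(q-\frac2{\mu^2}\pm\frac{2w}\mu\Bigr)e^{\pm\mu w}l_\mp .
\]
It follows that
\begin{gather}
\Phi_t\simeq-j,\qquad j=q\cosh s-\frac2{\mu^2}\rho-\frac2\mu w\sinh s,\label{eq:Phit}\\
\tau_t+q\tau_x-\mu R\simeq\frac2{\mu^2}\tau_x+\frac{2\kappa}\mu w\cosh s .\label{eq:taut}
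\end{gather}
The omitted terms are $O(|z^\epsilon|)$ in \eqref{eq:phit} and \eqref{eq:Phit}. They are $O(|z_2^\epsilon|+|n_2||z^\epsilon|)$ in \eqref{eq:taut}. The constants in these two bounds depend on $k$.

\section{High-frequency coercivity and spectral transport}\label{sec:coercive}
\subsection{An exact identity}
\begin{proposition}\label{prop:coercive}
Let $I(t)=\int(1-\sech s)\,dx$. For regular times $1\le t_1<t_2$,
\begin{equation}\label{eq:coercive}
\int_{t_1}^{t_2}M_\kappa\,dt\le3\kappa\int_{t_1}^{t_2}\!\!\int(|u|+|w|)|\tanh s|\,dx\,dt+\frac{\mu^2}{2\kappa}\bigl(I(t_2)-I(t_1)\bigr)+C_\kappa D(t_1).
\end{equation}
Consequently $\lim_{t\to\infty}M_\kappa\le C\kappa^2$ along regular times. If $J_h$ is a standard mollifier in $x$, then
\begin{equation}\label{eq:compact}
\lim_{h\to0}\limsup_{t\to\infty}\norm{u(t)-J_hu(t)}_{W^{1,4}(\R)}=0 .
\end{equation}
\end{proposition}
\begin{proof}
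Let $g$ be smooth, with $g_1'=g$, $g_2'=g_1$ and $g_1(0)=g_2(0)=0$. For $\beta=g(\tau-\mu w)$ we may take $\beta^\sharp=w^2g+\frac2\mu wg_1+\frac2{\mu^2}g_2$. Equations \eqref{eq:chain}, \eqref{eq:real} and \eqref{eq:taut} give
\[
\partial_tg(s)+\partial_x\Bigl(qg-\frac2\mu wg_1-\frac2{\mu^2}g_2\Bigr)\simeq\frac{2\kappa}\mu w\,(g'\cosh s-g\sinh s)+\frac2{\mu^2}(g'-g_1)\tau_x .
\]
Choose $g=\sech$, so that $g_1=\arctan\sinh$. The flux is integrable, and
\begin{equation}\label{eq:identity}
\frac{\mu^2}{2\kappa}I'\simeq\int\Bigl(2\mu w\tanh s+(g_1-g')\bigl(\sinh s+\tfrac\mu\kappa u\bigr)\Bigr)dx .
\end{equation}
Since $g'(s)$ is bounded in $L^2$, \eqref{eq:error} shows that the omitted terms contribute at most $C_\kappa D(t_1)$. We have $1\le(g_1-g')/\tanh s\le3$ and $\tanh s\sinh s\ge\rho$. This proves \eqref{eq:coercive}.

Now divide by $t_2$ and let $t_2\to\infty$. The quantity $I$ is bounded, $M_\kappa$ converges, and $\tanh^2s\le2\rho$. Hence $\lim M_\kappa\le C\kappa(\lim M_\kappa)^{1/2}$.

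Finally, $w=\tau/\mu-s/\mu$ with $\norm\tau_{H^1}\le C_\kappa$. For large $t$ and $\kappa\ge2$ we have $\norm{s/\mu}_4^4\le24\mu^{-4}M_\kappa\le C\kappa^{-2}$. This proves \eqref{eq:compact} along regular times. Weak lower semicontinuity extends it to all times.
\end{proof}

Since $|J_hw|^2\le C_h\bar e$, we also obtain
\begin{equation}\label{eq:spikes}
\lim_{\delta\to0}\limsup_{t\to\infty}\int_{\{\bar e\le\delta\}}w^4\,dx=0 .
\end{equation}

\subsection{Profiles and invariant measures}
The translates $u^{t,x}=u(\max(t+\cdot,1),x+\cdot)$, $t\ge1$, are uniformly bounded and Lipschitz. Their closure $\mathcal X$ in the locally uniform topology is compact. A \emph{profile} is a limit $U$ of $u^{t_n,x_n}$ with $t_n\to\infty$. It has \emph{speed} $c\in[-\infty,\infty]$ if $x_n/t_n\to c$. We may always take $t_n$ regular.

The profiles form a compact set $\K$, invariant under translations in space and time. By \eqref{eq:compact}, the convergence to a profile, and any convergence within $\K$, holds in $H^1_{\rm loc}$ at each fixed time. Since $D(t)\to0$, every profile is eternal. We write $a_U=a[U(0)]$ and $\varpi_U=\varpi_{a_U}$. By Lemma~\ref{lem:local}, the zeros of $a_U$ are contained in $\Z$, and $\varpi_U\le\varpi_\infty$.

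Consider the measures
\[
\nu_t=\frac1t\int_1^t\!\!\int_\R\delta_{u^{t',x}}\,dx\,dt'\qquad\text{on }\mathcal X\setminus\{0\}.
\]
The energy bound and the Lipschitz bound show that they are uniformly finite on compact sets. Every vague limit $\nu$ along a sequence of times tending to infinity is carried by $\K$ and is invariant under space-time translations.

Let $\K_0$ consist of the nonzero profiles whose energy density at time $0$ has smallest median $0$. Spatial translation gives a Borel identification $\K\setminus\{0\}\cong\K_0\times\R$. Under it, $\nu=P\otimes dx$ for a $\sigma$-finite measure $P$. Time translation followed by recentring defines a flow on $\K_0$, and this flow preserves $P$ by Fubini's theorem. Lower semicontinuity of $U\mapsto\int_0^1e(0,x)\,dx$ gives $\int E\,dP<\infty$.

\begin{lemma}\label{lem:mean}
For every such limit, $\int M_\kappa(U)\,dP=o(\kappa^2)$ as $\kappa\to\infty$.
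\end{lemma}
\begin{proof}
The integral $\mathcal M=\int M_\kappa\,dP$ is finite, since $I\le M_\kappa\le C_\kappa E$. Apply \eqref{eq:coercive} to $U$ on a unit time interval and integrate in $P$. The terms containing $I$ cancel by invariance. Put $f=|U|+|U_x|\in L^2(P\otimes dx)$ and split at the level $f=\delta$. This gives
\[
\mathcal M\le3\kappa\Bigl(\delta^{-1}\norm f_2^2+\norm{f\mathbf1_{f\le\delta}}_2\sqrt{2\mathcal M}\Bigr).
\]
Let $\kappa\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Transport of the spectrum}
Let $u^{t_n,x_n}\to U$ with speed $c$. Lemma~\ref{lem:local} gives $a_\infty=\alpha_+a_U\alpha_-$ along a subsequence. If $U=0$, then $\alpha_\pm$ are the limits of the coefficients $a$ of smooth truncations of $u(t_n)$ to the right and left of $x_n$. In that case
\begin{equation}\label{eq:halves}
\alpha_\pm\in\mathcal A,\qquad\alpha_\pm'(1)=\lim_n\int_{\pm(x-x_n)>0}e(t_n,x)\,dx .
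\end{equation}

\begin{proposition}\label{prop:transport}
Let $(\alpha,\mathcal I)$ be $(a_U,\{c\})$. If $U=0$, we also allow $(\alpha_+,[c,\infty])$ and $(\alpha_-,[-\infty,c])$. Then the zeros and the boundary measure of $\alpha$ lie in $v^{-1}(\mathcal I)$. If $0\notin\mathcal I$, then $\alpha$ is subcubic.
\end{proposition}
\begin{proof}
\emph{Finite frequencies.} Fix $k\notin\Z\cup\{1\}$, and put $W=\min(|x-v(k)t|/t_n,1)$. Then $|W_x|\le1/t_n$, $\int|W_x|=2$, and
\[
\frac d{dt}\int W\varphi_x\simeq-\int W_x\bigl(\varphi_t+v(k)\varphi_x\bigr).
\]
Integrate from a large regular time $t_0$ to $t_n$. The initial term tends to zero as $n\to\infty$ by dominated convergence, and the omitted terms are at most $C_kD(t_0)$. Let $t_0\to\infty$, and use \eqref{eq:phibd}, \eqref{eq:phit} and $|\varphi_x|\le\varphi_x+C\eta e$. We obtain
\[
\limsup_n\int\min\bigl(|x/t_n-v(k)|,1\bigr)|\varphi_x(t_n)|\,dx\le C\Bigl(\eta+\sqrt{\eta\bigl|\log|a_\infty|\bigr|}\Bigr).
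\]
By Lemma~\ref{lem:local}, $-\log|\alpha|^2$ is a limit of increments of $\varphi(t_n)$, taken over intervals on which $\dist(x/t_n,\mathcal I)\to0$. For $a_U$ these are the windows $|x-x_n|<L$, with $L\to\infty$ after $n\to\infty$. Therefore
\begin{equation}\label{eq:key}
\min\bigl(\dist(v(k),\mathcal I),1\bigr)\,\bigl|\log|\alpha(k)|\bigr|\le C\Bigl(\eta+\sqrt{\eta\bigl|\log|a_\infty(k)|\bigr|}\Bigr).
\end{equation}
Near a zero $\zeta$ of $\alpha$ with $v(\zeta)\notin\mathcal I$, the left side would grow like $\log(1/|k-\zeta|)$. The right side grows at most like its square root, so there is no such zero. Next integrate \eqref{eq:key} in $\xi$ over a compact interval on which $v(i\xi)\notin\mathcal I$. The right side is $O(\sqrt\eta)$, so $\varpi_\alpha$ vanishes in the interior of that interval.

\emph{Infinite frequency.} Pass to a subsequence with $\nu_{t_n}\to\nu$, and let $\kappa\ge2$. By \eqref{eq:Phit}, $|j|\le C(e+e\rho+\mu^{-2}\rho)$. Repeat the preceding argument with $\Phi$ in place of $\varphi$ and $0$ in place of $v(k)$. Using $\lim M_\kappa\le C\kappa^2$, we get
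\begin{equation}\label{eq:high}
\limsup_n\int\min(|x|/t_n,1)\rho(t_n)\,dx\le C+C\limsup_n\frac1{t_n}\int_1^{t_n}\!\!\int e\rho\,dx\,dt .
\end{equation}
Since $e\rho\le C_\kappa(e\bar e+w^4)$, \eqref{eq:spikes} shows that the contribution of $\{\bar e\le2\delta\}$ vanishes as $\delta\to0$.

For the rest, take a continuous $0\le\chi\le1$ that is zero on $[0,\delta]$ and one on $[2\delta,\infty)$. The functional $\int_0^1\chi(\bar e)\rho\,dx$ converges along every sequence of translates that converges to a profile. It vanishes on late translates near $0$. Hence its $\nu_{t_n}$-integral converges to its $\nu$-integral, which is at most $\int M_\kappa\,dP$. As $e\le C$, Lemma~\ref{lem:mean} shows that the right side of \eqref{eq:high} is $o(\kappa^2)$. If $0\notin\mathcal I$, then \eqref{eq:real} gives $\log\alpha(\kappa)=o(\kappa^3)$.
\end{proof}

\section{Rigidity of the limit profiles}\label{sec:rigid}
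Let $\mathcal S$ be the set of $U\in\K$ for which $\varpi_U=0$ and $a_U$ is subcubic.

\begin{proposition}\label{prop:identify}
A nonzero $U\in\mathcal S$ of speed $c$ is a cluster of speed $c$, and $\spec U$ is the zero set of $a_U$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:transport} and Lemma~\ref{lem:factor}, $a_U=Be^{\lambda k}$ with all zeros on the curve $v=c$. There is at least one zero, since $a_U'(1)=E(U)>0$. In particular $c$ is finite.

Fix $t$, and write $u,w,m$ for the quantities belonging to $U(t)$. By \eqref{eq:real}, $M_\kappa\to2\lambda$, so $s$ stays bounded in $L^2$ as $\kappa\to\infty$. Therefore
\[
m_\kappa:=-\tfrac\kappa\mu\sinh s=m-s_x/\mu\to m\ \text{ in }\mathcal D',\qquad\int\bigl(\sqrt{1+m_\kappa^2}-1\bigr)dx\le\frac{\kappa^2}{\mu^2}M_\kappa .
\]
Thus $m$ is a Radon measure. By lower semicontinuity of length, the completed graph of a primitive of $m$ has excess length $M=\int(\sqrt{1+m^2}-1)\le2\lambda$.

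Parametrize this graph by arclength $y$, normalized so that $y-x\to\pm M/2$ at $\pm\infty$. Then $x$ and $w$ are Lipschitz functions of $y$, with
\[
x_y=\cos\vartheta\ge0,\qquad ux_y-w_y=\sin\vartheta .
\]
Also $\int w^2dy<\infty$, so $w\to0$ at $\pm\infty$. The functions $\Psi_\pm=e^{-wK/2}e^{\mp kx/2}n_\pm$ solve
\[
\Psi_y=\tfrac12(-k\cos\vartheta\,\sigma_3+\sin\vartheta\,K)\Psi .
\]
The Hermitian part of this matrix is $\frac\eta2(-\cos\vartheta\,\sigma_3+\sin\vartheta\,\sigma_1)$, which has norm $\eta/2$. Hence both columns of
\[
N=e^{-kM/4}\bigl(e^{ky/2}\Psi_+,\ e^{-ky/2}\Psi_-\bigr)
\]
have norm at most one. Since $\det N=Be^{(\lambda-M/2)k}$, this forces $\lambda\le M/2$. So $M=2\lambda$ and $\det N=B$. On the imaginary axis $|\det N|=1$ almost everywhere, and $N$ is therefore unitary there. At $k=1$,
\[
N(1)=e^{-M/4}\begin{pmatrix}e^{(y-x)/2}&(u-w)e^{(x-y)/2}\\0&e^{(x-y)/2}\end{pmatrix},
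\]
which gives \eqref{eq:param}.

Finally, put $\psi_\pm=e^{\mp(kx-\Omega t)/2}n_\pm$. Both solve $\psi_x=A\psi$ and $\psi_t=T\psi$. At $(t,x)=(0,0)$ they are nonzero and have determinant $a_U$. So near each zero of $a_U$ there is a nonvanishing holomorphic $b$ such that $\psi_+-b\psi_-$ is divisible by $a_U$. The corresponding finite jet in $k$ solves a homogeneous linear system in $(t,x)$, and hence vanishes everywhere. This is the last condition in \eqref{eq:rh}.
\end{proof}

\begin{theorem}[Rigidity of recurrent profiles]\label{thm:rigid}
Every vague limit $\nu$ of the measures $\nu_t$ is carried by $\mathcal S$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mean} and Fatou's lemma, $a_U$ is subcubic for $P$-almost every $U$. By Proposition~\ref{prop:transport}, $\varpi_U$ has finite support. It remains to exclude atoms.

Decompose the finite invariant measure $E\,dP$ into ergodic probability measures \cite{Var}, and let $\EE$ denote expectation for one of them. Almost surely $a_U=a$ and $E(U)=E$ are constant. Suppose that $\varpi_a$ has an atom at $\xi_0$. Put $c'=E^{-1}\EE\int j_E\,dx$.

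\emph{Choice of $k$.} Let $\Delta_r$ be the disc of radius $r/4$ centred at $i\xi_0+r(1+iL)$. For $k\in\Delta_r$ with $a(k)\ne0$, set
\[
\ell=-\log|a(k)|^2,\qquad\mathcal N=\ell/\eta,\qquad\delta=|\Omega''(i\xi)|+\eta .
\]
We have $v(k)=\Omega'(i\xi)+O(\eta^2)$. The zeros of $\Omega''(i\xi)$, namely $\xi=0$ and $\xi=\pm\sqrt3$, are simple. Fix $L$ large. Then for small $r$,
\begin{equation}\label{eq:sector}
|v(k)-c'|\gtrsim\delta\eta,\qquad\mathcal N\gtrsim\eta^{-2},\qquad|\varphi|\le2\ell,\qquad\int\theta\le C\mathcal N .
\end{equation}
The second bound comes from the Poisson integral of the atom, and the last two from \eqref{eq:phibd}.

\emph{A virial identity.} Put $\chi_l(x)=l\tanh(x/l)$ and
\[
\mathcal V=\iint\chi_l(x-x')\,(\varphi^2)_x(x)\,e(x')\,dx\,dx' .
\]
This functional is bounded and invariant under spatial translation. By \eqref{eq:energy},
\[
\frac{d\mathcal V}{dt}=-\iint\chi_l'(x-x')\bigl[(\varphi^2)_t(x)\,e(x')+(\varphi^2)_x(x)\,j_E(x')\bigr]dx\,dx' .
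\]
The expectation of the left side is zero. Letting $l\to\infty$ gives $\EE\int\bigl((\varphi^2)_t+c'(\varphi^2)_x\bigr)=0$. Since $\int(\varphi^2)_x=-\ell^2$, we obtain
\begin{equation}\label{eq:virial}
(c'-v(k))\,\ell^2=2\,\EE\int\varphi\,\bigl(\varphi_t+v(k)\varphi_x\bigr)dx .
\end{equation}

\emph{A refinement of \eqref{eq:phit}.} Write $v=v(k)$ and $g=p*u$, so that $u=g-g_{xx}$ and $Y=2g+O(\bar e)$. The constant part of $T+vA$ is skew-Hermitian. Its nonlinear part has Hermitian part $O(\eta\hat e)$. By \eqref{eq:lax}, its linear part is off-diagonal, with upper entry $c_+(\partial_x)g$ and lower entry $c_-(\partial_x)g$. Here $c_\pm$ are the cubic polynomials
\[
c_\pm(z)=\tfrac12(k\pm1)(1\pm kz)(1-z^2)\Bigl(v-\frac{\Omega(k)\pm\Omega(z)}{k\pm z}\Bigr).
\]
The polynomial $\Pi(z)=\eta^{-1}\bigl(c_+(z)+\overline{c_-(\bar z)}\bigr)$ has bounded coefficients, because the matrix is skew-Hermitian at $\eta=0$. With $\Theta=\bar n_1n_2/|n_+|^2$, we have
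\[
\varphi_t+v\varphi_x=2\eta\re\bigl(\Theta\,\Pi(\partial_x)g\bigr)+O(\eta\hat e).
\]
Both $c_+(-i\xi)$ and $c_-(i\xi)$ contain the factor $v-(\Omega(k)-\Omega(i\xi))/\eta$, which is $O(\eta\delta)$. So $\Pi(-i\xi)=O(\delta)$, and
\[
\Pi(\partial_x)g=O(\delta)\,g+(\partial_x+i\xi)\tilde g,
\]
where $\tilde g$ is a bounded linear combination of $g,g_x,u$. The spatial equation gives $\Theta_x=i\xi\Theta+O(\eta\sqrt\theta+\sqrt e)$. Hence, with $\mathcal G=2\re(\tilde g\Theta)=O(\sqrt{\hat e})$,
\begin{equation}\label{eq:refined}
\varphi_t+v\varphi_x=\eta\,\mathcal G_x+\eta\,O\bigl(\delta\sqrt{\hat e\theta}+\hat e\bigr).
\end{equation}
Insert this in \eqref{eq:virial} and integrate the first term by parts. By \eqref{eq:phix}, $\int|\varphi_x\mathcal G|\le C\eta\sqrt{\mathcal N}$. Put $\epsilon(k)^2=\ell^{-1}\EE\int|\varphi|\hat e\,dx$. The Cauchy--Schwarz inequality gives
\[
|v-c'|\,\mathcal N\le C\bigl(\delta\epsilon\sqrt{\mathcal N}+\epsilon^2+\mathcal N^{-1/2}\bigr).
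\]
Using \eqref{eq:sector} and $\delta\ge\eta$, we conclude that
\begin{equation}\label{eq:contra}
1\le C\bigl(\epsilon(k)+\epsilon(k)^2+\eta\bigr).
\end{equation}

\emph{Smallness of $\epsilon$.} Fix $U$ and a point $x_0$, and put $E_0=\int_{x_0}^\infty e$. By \eqref{eq:phibd}, the function $h(k)=C\eta E_0-\varphi(x_0,k)$ is nonnegative and superharmonic on a fixed large half-disc. Moreover $h(1)=CE_0$.

The super-mean-value inequality on discs of radius $r/2$ shows that the mean of $h$ over $\Delta_r$ is at most $4\inf_{\Delta_r}h$. In the half-disc with $\Delta_r$ removed, the harmonic measure of $\partial\Delta_r$ seen from $1$ is $\gtrsim r$. So the mean of $h$ over $\Delta_r$ is at most $CE_0/r$.

Since $|\varphi_x|\le C\eta$ and $\ell\gtrsim1/r$, the mean of $|\varphi(x,k)|/\ell$ over $\Delta_r$ is at most
\[
C\bigl(E_0+r^2+r^2|x-x_0|\bigr).
\]
Let $r\to0$ and then $x_0\to\infty$. This mean tends to zero for each $U$ and $x$. By dominated convergence, the mean of $\epsilon^2$ over $\Delta_r$ tends to zero. This contradicts \eqref{eq:contra}.
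\end{proof}

\section{Decoupling and proof of soliton resolution}\label{sec:proof}
Let $t_n\to\infty$. We use the standard profile decomposition of the bounded sequence $u(t_n)$ in $H^1$, obtained by successive extraction of weak limits of translates. Along a subsequence there are finitely or countably many nonzero profiles $U^j=\lim u^{t_n,x_n^j}$, with speeds $c_j$ and with $|x_n^i-x_n^j|\to\infty$ for $i\neq j$. The remainders
\[
r_n^J=u(t_n)-\sum_{j\le J}U^j(0,\cdot-x_n^j)
\]
satisfy $\lim_J\limsup_n\norm{r_n^J}_\infty=0$, and $E$ decouples.

By the Br\'ezis--Lieb lemma, the $W^{1,4}$ norm of $(1-J_h)r_n^J$ is asymptotically at most that of $(1-J_h)u(t_n)$. Also $\norm{J_hr_n^J}_{W^{1,4}}\le C_h\norm{r_n^J}_\infty^{1/2}$. Thus \eqref{eq:compact} gives
\begin{equation}\label{eq:remainder}
\lim_J\limsup_n\norm{r_n^J}_{W^{1,4}}=0 .
\end{equation}

\begin{lemma}\label{lem:exhaust}
The multiset $\Z$ is the sum of the zero sets of the functions $a_{U^j}$.
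\end{lemma}
\begin{proof}
Replacing $t_n$ by nearby regular times does not change the profiles. Fix a closed disc $\Delta\subset\HH$. The ratio $\Gamma=n_2/n_1$ solves
\[
\Gamma_x=(k-2d)\Gamma+A_{21}-A_{12}\Gamma^2 .
\]
So $|\Gamma_x-k\Gamma|\le C\sqrt e$ as long as $|\Gamma|\le1$. Consequently there is $\delta=\delta(\Delta)>0$ with the following property. Suppose that $\bar e\le\delta$ on an interval and $|\Gamma|\le\frac12$ at its right end. Then $|\Gamma|\le1$ on the interval, and $\int|\Gamma|^2$ and $\int|\varphi_x|$ over it are bounded uniformly for $k\in\Delta$.

By \eqref{eq:remainder}, we can choose $J$ so that $\bar e(t_n)\le\delta$ outside the windows $|x-x_n^j|\le L$, $j\le J$, for large $L$ and $n$. Fix $k\in\Delta\setminus\Z$ and apply Lemma~\ref{lem:local} in each window. As $n\to\infty$ and then $L\to\infty$, the increment of $\varphi$ across the $j$th window tends to $-\log|a_{U^j}(k)|^2$. At the left end of the window, $\Gamma$ tends to zero. Applying the preceding property to the $J+1$ complementary intervals, we get
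\[
\Bigl|\log|a_\infty(k)|-\sum_{j\le J}\log|a_{U^j}(k)|\Bigr|\le C_{J,\Delta}\qquad(k\in\Delta\setminus\Z).
\]
So the orders of vanishing agree inside $\Delta$ for every sufficiently large $J$.
\end{proof}

Define the countable set
\[
\mathcal C=\{0\}\cup\{v(i\xi):\xi\text{ is an atom of }\varpi_\infty\}\subset[-\tfrac14,2].
\]

\begin{lemma}\label{lem:energy}
Let $c\in\R\setminus(\mathcal C\cup v(\Z))$. There is a unique subcubic $\alpha^c\in\mathcal A$ whose zeros and boundary measure are those of $a_\infty$ in $\{v/c>1\}$. Along regular times,
\[
\int_{x/(ct)>1}e(t,x)\,dx\to(\alpha^c)'(1).
\]
\end{lemma}
\begin{proof}
Suppose $c>0$; the case $c<0$ uses $\alpha_-$ instead of $\alpha_+$. Given regular $t_n\to\infty$, we can choose $x_n=ct_n+O(\sqrt{t_n})$, on either prescribed side of $ct_n$, with $\bar e(t_n,x_n)\to0$. The corresponding profile is zero, so $a_\infty=\alpha_+\alpha_-$.

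The curve $v=c$ carries no zeros and no boundary mass of $a_\infty$. By Proposition~\ref{prop:transport}, $\alpha_+$ is subcubic and carries exactly the part of $a_\infty$ in the bounded set $\{v>c\}$. By Lemma~\ref{lem:factor}, $\alpha_+$ is independent of all choices. Now apply \eqref{eq:halves} with $x_n$ on each side of $ct_n$.
\end{proof}

\begin{lemma}\label{lem:closed}
The set $\mathcal S$ is closed in $\K$.
\end{lemma}
\begin{proof}
The limit in Lemma~\ref{lem:energy} is bounded, and it is monotone in $c$ on each half-line. A profile of finite speed $c\neq0$ has energy at most the jump of this function at $c$. Hence, for each $\varepsilon>0$, only finitely many speeds carry profiles of energy at least $\varepsilon$.

Let $U_n\in\mathcal S$ converge to $U\ne0$. Their energies are bounded below, so we may assume that they have the same speed $c$. Then $a_{U_n}=B_ne^{\lambda_nk}$, where $B_n$ divides the fixed Blaschke product of $\Z\cap v^{-1}(c)$ and $\lambda_n=-\log B_n(1)$. By dominated convergence for the products, a subsequence converges to $B'e^{\lambda'k}$ with $B'$ a Blaschke product. Lemma~\ref{lem:local} gives $\varpi_U=0$ and $\log a_U(\kappa)\le\lambda'\kappa$. Thus $U\in\mathcal S$.
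\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:exist}.

For (iii), let $U$ be a profile of speed $c\notin\mathcal C$. The measure $\varpi_U\le\varpi_\infty$ is supported on the finite set $\{\xi:v(i\xi)=c\}$, which contains no atom of $\varpi_\infty$. So $\varpi_U=0$. Since $c\ne0$, $a_U$ is subcubic by Proposition~\ref{prop:transport}. Proposition~\ref{prop:identify} now applies.

For (i), fix a metric on $\mathcal X$ and $\delta>0$. The set $\{U:\dist(U,\mathcal S)\ge\delta/2\}$ is compact and does not contain $0$. By Theorem~\ref{thm:rigid} it is null for every limit $\nu$, so its $\nu_t$-measure tends to zero. Spatial translation is uniformly continuous on $\mathcal X$. Hence the times at which $\sup_x\dist(u^{t,x},\mathcal S)>\delta$ have density zero. A diagonal argument gives a set $\mathcal T$ of density one along which this supremum tends to zero.

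By Lemma~\ref{lem:closed} and Proposition~\ref{prop:identify}, every nonzero profile along a sequence $t_n\to\infty$ in $\mathcal T$ is a cluster. Put $S_j=U^j(\cdot-t_n,\cdot-x_n^j)$. Its centre at time $t_n$ is $x_n^j+O(1)$. By \eqref{eq:remainder} and Lemma~\ref{lem:exhaust}, the first $J$ of these clusters satisfy (i), provided $J$ and then $n$ are large. Every sequence in $\mathcal T$ that tends to infinity has such a subsequence. So (i) holds for all large $t\in\mathcal T$.

For (ii), the set $\{k:v(k)\notin(c_-,c_+)\}\cup\{1\}$ is compact in $\HH$, so $\Z_*$ is finite. Take any $t_n\to\infty$ and its profile decomposition. The profiles with $c_j\notin(c_-,c_+)$ are clusters, by the argument for (iii). None has speed $c_\pm$, because $c_\pm\notin v(\Z)$. By Lemma~\ref{lem:exhaust} and Proposition~\ref{prop:transport}, they are finite in number and their spectra partition $\Z_*$.

The function $\alpha^{c_+}$ has no boundary measure, so Lemma~\ref{lem:factor} gives $\alpha^{c_+}=\prod_{c_j>c_+}a_{U^j}$. The same holds for $c_-$. Differentiate at $k=1$ and use Lemma~\ref{lem:energy}, together with weak lower semicontinuity if $t_n$ is not regular. This gives
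\[
\limsup_n\int_{\R\setminus[c_-t_n,c_+t_n]}e(t_n,x)\,dx\le\sum_{c_j\notin[c_-,c_+]}E(U^j).
\]
These profiles are weak limits at mutually diverging positions inside the region of integration, and they account for all of its energy. The remainder therefore tends to zero in $H^1$ on that region. It is bounded in $W^{1,\infty}$, so it also tends to zero in $W^{1,4}$. Since the sequence $t_n$ was arbitrary, (ii) follows.
\end{proof}

\end{document}
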